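\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\geq0}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hw}{\mathrm{hw}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}

\title{Affine multicrystals on infinite matrices and symplectic level-rank duality}
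\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every affine type and every positive level, we construct commuting affine crystal structures on a set of infinite matrices with nonnegative integer entries. This yields tricrystals of type $X\times A_\infty\times A^{(1)}_{\ell-1}$ for all classical affine types $X$, including those containing a subdiagram of type $D$. In the minuscule cases we give an explicit decomposition. We then use it to define a duality which endows the set of all infinite binary matrices with $\ell$ columns with a $(C^{(1)}_n\times C^{(1)}_\ell)$-crystal structure. As a consequence, we obtain a bijective proof of the Cauchy identity for symplectic level-rank duality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Cauchy identity expands the character of a module over a product of two Lie algebras into irreducible characters. Its combinatorial counterpart is a bicrystal: a set of matrices with two commuting families of crystal operators, whose connected components match the terms of the identity. In finite type $A$, both binary matrices and matrices with nonnegative integer entries carry such a structure \cite{vL}. In affine type $A$, Uglov's duality \cite{Ugl} makes infinite binary matrices into a tricrystal of type $A^{(1)}_{n-1}\times A_\infty\times A^{(1)}_{\ell-1}$, the middle factor being the Young lattice \cite{Ger}.

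\medskip

By folding this tricrystal, Gerber and Lecouvey \cite[Section 5]{GL} obtained structures of type $X\times A_\infty\times\dot X$ with $X$ and $\dot X$ in the families $A^{(1)}_m$, $C^{(1)}_m$, $A^{(2)}_{2m}$, $D^{(2)}_{m+1}$. Their construction leaves three problems open. First, folding cannot reach the families $B^{(1)}_m$, $D^{(1)}_m$, $A^{(2)}_{2m-1}$, which contain a subdiagram of type $D$. Second, the folded structures live on proper subsets of the binary matrices, and do not account for product formulas such as King's symplectic Cauchy identity. Third, the introduction of \cite{GL} asks for analogous results on infinite matrices with nonnegative integer entries.

The second problem is well understood in finite rank. There are Robinson--Schensted correspondences and a bicrystal of type $C_n\times C_\ell$, see \cite{Ter,Lee,HK,GGL}. In affine type, the decomposition of the corresponding module is due to Hasegawa \cite{Has}, and was recently reproved and extended to twisted types in \cite{HHLQ}. We know of no crystal version or bijective proof of it. For the third problem, affine bicrystals on integer matrices were constructed in \cite{IMS,KL,IMSS}. They are of type $A$ and of level zero, whereas the affine crystals of \cite[Sections 3 and 5]{GL} have positive level.

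\medskip

In the present paper, we address the three problems with a single construction, which consists in conjugating the Kashiwara operators by Weyl group elements tending to infinity in a fixed direction. Our results are the following.
\begin{enumerate}
\item Let $B(\La)$ be a highest weight crystal of any affine type, and let $J$ be a proper subdiagram of the finite Dynkin diagram. Then $B(\La)$ is a set of infinite integer matrices with one affine crystal structure for each component of $J$, and these structures commute (Theorem \ref{multi} and Proposition \ref{matrices}). In the minuscule cases there is a further $A_\infty$-structure and an explicit decomposition (Theorem \ref{triple}). In particular, we get tricrystals of type $X\times A_\infty\times A^{(1)}_{\ell-1}$ for all seven classical families (Corollary \ref{alltypes}).
\item In type $A$, the matrices are described by linear inequalities and the operators by a signature rule (Theorem \ref{typeA}). This is the integer analogue of the binary tricrystal, at every positive level.
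\item For all $n,\ell\geq1$, the set of \emph{all} infinite binary matrices with $\ell$ columns is a $(C^{(1)}_n\times C^{(1)}_\ell)$-crystal. Both structures are given by signature rules, exchanged by an explicit duality (Theorem \ref{typeC}). Its decomposition proves bijectively that
\begin{equation}\label{cauchy}
\prod_{k\geq1}\ \prod_{\substack{1\leq i\leq n\\ 1\leq j\leq\ell}}\ \prod_{a,b=\pm1}\bigl(1+q^{k-\frac12}x_i^ay_j^b\bigr)=\sum_\la q^{|\la|/2}\,\chi^{n,\ell}_{\la^\tr}(x;q)\,\chi^{\ell,n}_\la(y;q).
\end{equation}
Here $\la$ runs over the partitions in the $\ell\times n$ rectangle, and $\chi^{\ell,n}_\la$ is the irreducible character of type $C^{(1)}_\ell$ and level $n$ attached to $\la$.
\end{enumerate}
We do not obtain the analogue of (3) for orthogonal pairs, so our type $D$ structures live on integer matrices.

\medskip

Several ingredients have predecessors. Affine subalgebras built from the braid group action go back to Beck \cite{Beck}. The stabilisation in distant alcoves is the mechanism behind Scopes equivalences and RoCK blocks \cite{Web}, and our operators are relatives of the face crystal operators on $B(\infty)$ of Tingley and Webster \cite{TW}. Reverse plane partitions on heaps model crystals in \cite{DEKM}. The way a partition splits off in Theorem \ref{triple} is modelled on level zero extremal weight crystals \cite{BN}.

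The paper is organised as follows. Section 2 constructs the multicrystals in arbitrary type. Section 3 determines their highest weight vertices in the minuscule case. Sections 4 and 5 are devoted to types $A$ and $C$ respectively.

\section{Multicrystal structures in arbitrary affine type}

\subsection{Recollection on crystals and braid operators}

Let $\mathfrak g$ be an affine Kac--Moody algebra with set of nodes $I\ni0$, simple roots $\al_i$, null root $\delta$, Weyl group $W$ and invariant form $(\cdot,\cdot)$. Fix a dominant weight $\La$ of level $K>0$. Let $V$ be the irreducible $U_q(\mathfrak g)$-module of highest weight $\La$, with crystal base $(L,B)$ and highest weight vertex $b_\La\in B=B(\La)$. We write $E_i,F_i,K_i$ for the generators of $U_q(\mathfrak g)$ and $e_i,f_i$ for the crystal operators. We use the following known facts.

\begin{itemize}
\item[(R1)] The group $W$ acts on $B$ by operators $S_w$, where $S_{s_i}$ reverses the $i$-strings \cite{Kas}. The maps $e_i^{\max}:b\mapsto e_i^{\varepsilon_i(b)}b$ satisfy the braid relations, as both sides of such a relation send a vertex to the source of its rank two component \cite{Lit98}. So $e_x^{\max}$ is defined for $x\in W$.
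\item[(R2)] Lusztig's operators $T_i=T''_{i,1}$ act compatibly on $U_q(\mathfrak g)$ and $V$, and satisfy the braid relations. One has $T_i(F_i)=-K_i^{-1}E_i$. If $\xi\in V$ satisfies $F_i\xi=0$ and $\langle\wt\xi,\al_i^\vee\rangle=-k$, then $T_i\xi=E_i^{(k)}\xi$. If $x\al_j=\al_i$, then $T_x(E_j)=E_i$ and $T_x(F_j)=F_i$. See \cite[Chapters 5 and 37--40]{Lus} and \cite[Chapter 8]{Jan}.
\item[(R3)] Let $X_k=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$, $1\leq k\leq m$, be the root vectors of a reduced word. Then $X_1X_m-q^{(\wt X_1,\wt X_m)}X_mX_1$ is a linear combination of monomials in $X_2,\dots,X_{m-1}$. This is the Levendorskii--Soibelman formula, see \cite[Section 4]{Kim}.
\item[(R4)] Consider a space with a weight decomposition and locally nilpotent operators $E_i,F_i$ satisfying the defining relations of a quantum group other than the Serre relations. Then the Serre relations hold too \cite[Appendix B]{KMPY}.
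\end{itemize}

\subsection{Distant alcoves}

Fix $J\subsetneq I\setminus\{0\}$. Choose a level zero weight $\gamma$ such that, for $i\neq0$, the number $(\gamma,\al_i)$ is zero if $i\in J$ and positive otherwise. The real roots orthogonal to $\gamma$ form a union of mutually orthogonal affine root systems, one for each connected component of $J$. Let $\Pi=\Pi_1\sqcup\dots\sqcup\Pi_g$ be its base of positive roots. Thus $\Pi_a$ consists of the simple roots of a component of $J$ and one more root. For untwisted $\mathfrak g$, this is $\delta$ minus the highest root of the component. Set
\[H=\{\eta\text{ real root}\mid(\gamma,\eta)>0\}.\]

We regard real roots as affine functions on the usual alcove space, with fundamental alcove $A$. The convex region $\cT$ where all roots of $\Pi$ are positive is stable under translation by $\mathbb R\gamma$. Put
\[\cW=\{w\in W\mid wA\subset\cT\},\qquad D(w)=\{\eta\in H\mid w^{-1}\eta<0\},\]
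and write $v\preceq w$ if $D(v)\subseteq D(w)$. For $w\in\cW$, each $i\in I$ is of exactly one of the following kinds:
\begin{itemize}
\item an \emph{ascent}, if $w\al_i\in H$, in which case $ws_i\in\cW$ and $D(ws_i)=D(w)\sqcup\{w\al_i\}$;
\item a \emph{descent}, if $-w\al_i\in H$;
\item \emph{neutral}, if $w\al_i=\beta\in\Pi$, in which case we call $(w,i)$ a \emph{$\beta$-pair}.
\end{itemize}
If $v\preceq w$, a minimal gallery from $vA$ to $wA$ crosses exactly the hyperplanes of $D(w)\setminus D(v)$, so each of its steps is an ascent. Hence the lengths of $u^{-1}v$ and $v^{-1}w$ add up whenever $u\preceq v\preceq w$.

A line of direction $-\gamma$ through a generic point of $A$ stays in $\cT$ and crosses each hyperplane of $H$ once. It gives a chain in $\cW$ and an enumeration of $H$:
\begin{equation}\label{chain}
w_0=1,\qquad w_k=w_{k-1}s_{i_k},\qquad \eta_k=w_{k-1}\al_{i_k}\qquad(k\in\Z).
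\end{equation}
Every element of $\cW$ lies between two of the $w_k$, so $\cW$ is directed. The word $(i_k)$ is reduced and proper parabolic subgroups of $W$ are finite, so each letter occurs infinitely often in both directions. We say that a property holds for \emph{large} $w$ if it holds for all $w\succeq v$, for some $v\in\cW$. Translating a generic point of a facet of $\cT$ along $-\gamma$, we see that every $\beta\in\Pi$ has $\beta$-pairs $(w,i)$ with $w$ arbitrarily large.

\begin{lem}\label{far}
For each weight $\mu$, there is $v_\mu\succeq1$ such that $w^{-1}\mu+\al_i$ is not a weight of $V$ whenever $w\succeq v_\mu$ and $i$ is an ascent of $w$.
\end{lem}

\begin{proof}
Only finitely many positive roots $\eta\in H$ satisfy $\mu+\eta\leq\La$. Choose $v_\mu\succeq1$ so that $D(v_\mu)$ contains them. The root $w\al_i$ lies in $H\setminus D(v_\mu)$, and it is positive since it is not in $D(1)$. So $\mu+w\al_i$ is not a weight of $V$, and neither is its image under $w^{-1}$.
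\end{proof}

\subsection{The commuting crystal structures}

For a weight $\nu$ which is dominant for $\Pi_a$, let $B_a(\nu)$ be the highest weight crystal of the affine algebra with simple roots $\Pi_a$. As in \cite{GL}, the product of crystals of different algebras is denoted by $\otimes$.

\begin{thm}\label{multi}
Let $b\in B$ and $\beta\in\Pi$. The elements
\[e_\beta b=S_we_iS_w^{-1}b\qquad\text{and}\qquad f_\beta b=S_wf_iS_w^{-1}b\]
of $B\sqcup\{0\}$ do not depend on the $\beta$-pair $(w,i)$, provided $w$ is large. The operators attached to distinct components of $\Pi$ commute, and
\[B\simeq\bigoplus_{b\in B^\hw}B_1(\wt b)\otimes\cdots\otimes B_g(\wt b),\]
where $B^\hw$ is the set of vertices killed by all the $e_\beta$.
\end{thm}

\begin{proof}
We make $V$ into a module over the quantum groups of the $\Pi_a$, and then exhibit a crystal base of this module labelled by $B$.

\emph{The generators.} For a $\beta$-pair $(w,i)$ with $w\succeq1$, let $E_\beta,F_\beta,K_\beta$ be the images of $E_i,F_i,K_i$ under $T_w$. If $(u,j)$ is a $\beta$-pair with $u\succeq w$ and $x=w^{-1}u$, then $T_u=T_wT_x$ and $x\al_j=\al_i$. By (R2), the two pairs give the same elements. Any two $\beta$-pairs lie below a third one, so these elements depend only on $\beta$. They form a quantum $\mathfrak{sl}_2$-triple. The operators $E_\beta,F_\beta$ have weights $\pm\beta$ and are locally nilpotent on $V$.

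\emph{The relations.} Let $\beta\neq\beta'$ in $\Pi$. Choose a $\beta$-pair $(w,i)$ and a $\beta'$-pair $(w',i')$ with $1\preceq w\preceq w'$, and put $x=w^{-1}w'$. The roots $x^{-1}\al_i=w'^{-1}\beta$ and $x\al_{i'}=w^{-1}\beta'$ are positive, and the latter is not $\al_i$. So the product $s_i\cdot x\cdot s_{i'}$ is reduced. Its first and last root vectors are $E_i$ and $z=T_iT_x(E_{i'})$. The weight of $E_iz$ is $s_iw^{-1}(\beta'-\beta)$, which is nonzero and orthogonal to $s_iw^{-1}\gamma$. The intermediate root vectors have weights $s_iw^{-1}\eta$ with $\eta\in H$, and these pair positively with $s_iw^{-1}\gamma$. No monomial in them has the weight of $E_iz$, so (R3) gives $E_iz=q^{(\al_i,\wt z)}zE_i$. This says that $z$ commutes with $T_i(F_i)=-K_i^{-1}E_i$. Applying $T_wT_i^{-1}$, we get $[F_\beta,E_{\beta'}]=0$.

By (R4), the Serre relations for $\Pi$ hold on $V$. Thus $V$ is an integrable module over the quantum group of each $\Pi_a$, and the generators attached to different components commute. As the weights of $V$ are bounded above, $V$ is a direct sum of irreducible highest weight modules for each $\Pi_a$.

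\emph{The crystal base.} Let $\mu$ be a weight of $V$, let $w\succeq v_\mu$, and let $i$ be an ascent of $w$. Put $\nu=w^{-1}\mu$ and $k=\langle\nu,\al_i^\vee\rangle$. By Lemma \ref{far}, $E_iV_\nu=0$ and $F_iV_{s_i\nu}=0$. By (R2), $T_i$ acts on $V_{s_i\nu}$ as $E_i^{(k)}$, which agrees there with the $k$-th power of the raising Kashiwara operator. Hence $T_i$ maps $L_{s_i\nu}$ onto $L_\nu$ and induces $S_{s_i}$ on the crystal. Since $T_{ws_i}=T_wT_i$, the lattice and the vectors
\[L'_\mu=T_wL_{w^{-1}\mu},\qquad [b]=T_w(S_w^{-1}b)\in L'_\mu/qL'_\mu\quad(b\in B,\ \wt b=\mu)\]
do not depend on $w\succeq v_\mu$.

Now take a $\beta$-pair $(w,i)$ with $w$ above $v_\mu$ and $v_{\mu\pm\beta}$. The map $T_w$ intertwines the Kashiwara operators of $(E_i,F_i)$ with those of $(E_\beta,F_\beta)$. So the latter send $L'_\mu$ into $L'_{\mu\pm\beta}$, and send $[b]$ to $[S_we_iS_w^{-1}b]$ and $[S_wf_iS_w^{-1}b]$. This proves the first assertion. It also shows that $\bigoplus_\mu L'_\mu$ and the vectors $[b]$ form a crystal base of $V$ for each $\Pi_a$.

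By the uniqueness of crystal bases \cite{Kas}, $B$ is a disjoint union of highest weight crystals for each $\Pi_a$. Kashiwara operators of commuting $\mathfrak{sl}_2$-triples commute. Hence the operators of one component preserve the sources for the other components, together with their highest weights, and the decomposition follows.
\end{proof}

\begin{exa}\label{classical}
Let $\mathfrak g$ be of classical affine type and rank $n+\ell$, with $\ell\geq2$, and let $J=I\setminus\{0,\ell\}$. Then $\Pi$ has type $A^{(1)}_{\ell-1}\times X$, where $X$ is the member of rank $n$ of the family of $\mathfrak g$. From $\mathfrak g=E_8^{(1)}$ one gets, for instance, the types $E_6^{(1)}\times A_1^{(1)}$ and $D_5^{(1)}\times A_2^{(1)}$.
\end{exa}

\subsection{Infinite matrices}

Let $b\in B$. If $u\succeq v_{\wt b}$ and $i$ is an ascent of $u$, then $e_i$ kills $S_u^{-1}b$ by Lemma \ref{far}, so $S_u^{-1}b=e_i^{\max}S_{us_i}^{-1}b$. Therefore, for $w\in\cW$, the vertex
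\[b_w=e^{\max}_{w^{-1}u}S_u^{-1}b\qquad(u\text{ large})\]
does not depend on $u$. We have $b_w=e_i^{\max}b_{ws_i}$ for each ascent $i$ of $w$, and $b_w=S_w^{-1}b$ for large $w$. Using \eqref{chain}, define $t_b,M_b:H\to\N$ by
\[t_b(\eta_k)=\varepsilon_{i_k}(b_{w_k}),\qquad M_b(\eta_k)=\varphi_{i_k}(b_{w_k}).\]
As $H$ is a finite union of $\delta$-strings, $M_b$ is a matrix with finitely many columns and with rows indexed by $\Z$.

\begin{prop}\label{matrices}
The map $b\mapsto M_b$ is injective. We have $M_b(\eta_k)=0$ for $k\gg0$, and $b_{w_k}=b_\La$ for $k\ll0$. Moreover,
\begin{equation}\label{vertex}
w_k\wt(b_{w_k})=w_{k-1}\wt(b_{w_{k-1}})-M_b(\eta_k)\,\eta_k.
\end{equation}
\end{prop}

\begin{proof}
The vertex $b_{w_{k-1}}$ is the top of the $i_k$-string through $b_{w_k}$. This gives $b_{w_k}=f_{i_k}^{t_b(\eta_k)}b_{w_{k-1}}$ and $t_b(\eta_k)+M_b(\eta_k)=\langle\wt b_{w_{k-1}},\al_{i_k}^\vee\rangle$, whence \eqref{vertex}. For $k\gg0$, the vertex $b_{w_k}=S_{s_{i_k}}b_{w_{k-1}}$ is the bottom of this string. As $k\to-\infty$, the weights increase, so $b_{w_k}$ becomes constant. Each letter occurs infinitely often, so the limit is $b_\La$. Finally, the two formulas above recover all the $b_{w_k}$ from $M_b$ by increasing induction, and $b=S_{w_k}b_{w_k}$ for $k\gg0$.
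\end{proof}

The linear relation between $t_b$ and $M_b$ is a semi-infinite form of Morier-Genoud's relation between string and Lusztig parameters \cite{MG}.

\section{Triple crystal structure in the minuscule case}

In this section, $J=I\setminus\{0,r\}$, and $\gamma$ is the level zero fundamental weight at $r$, in one of the following cases: $A^{(1)}_N$ with any $r$; $B_N^{(1)}$ or $D^{(2)}_{N+1}$ with $r=N$; $C_N^{(1)}$ or $A^{(2)}_{2N-1}$ with $r=1$; $D_N^{(1)}$, $E_6^{(1)}$ or $E_7^{(1)}$ with $r$ a minuscule node. Then $\langle\gamma,\eta^\vee\rangle=1$ for all $\eta\in H$, and $\al_r+\delta$ is a root.

\subsection{The heap}

Give $\eta_k$ the \emph{colour} $i(\eta_k)=i_k$. Order $H$ by the transitive closure of the relations $\eta_j<\eta_k$ for $j<k$ with $(\al_{i_j},\al_{i_k})\neq0$. This is the heap of the word $(i_k)$, see \cite{Gre}. By an \emph{ideal}, we always mean a nonempty proper lower set of $H$. The Dynkin diagram is connected and each letter occurs infinitely often in both directions. So, for fixed $k$, we have $\eta_j<\eta_k$ if $j\ll0$ and $\eta_j>\eta_k$ if $j\gg0$. Hence every ideal lies between two of the $D(w_k)$.

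For $j<k$, the element $w_k^{-1}w_j$ is $w_j^{-1}\gamma$-minuscule in the sense of Peterson. Such elements are fully commutative \cite[Proposition 2.1]{Ste01}, and the weak order interval below a fully commutative element is the lattice of lower sets of its heap \cite[Section 3]{Ste96}. It follows that $w\mapsto D(w)$ is a bijection from $\cW$ onto the set of ideals. The descents of $D=D(w)$ are the colours of its maximal elements, and its ascents are the colours of the minimal elements of $H\setminus D$. We write $b_D=b_w$ and $\om(D)=-w^{-1}\gamma$.

The number $\langle\om(D),\al_i^\vee\rangle$ equals $-1$, $1$ or $0$ according as $i$ is an ascent, a descent or neutral. Adding to $D$ an element of colour $i$ adds $\al_i$ to $\om(D)$, and the elements of a given colour form a chain. Hence $\om$ is an isomorphism from the poset of ideals onto the orbit $\Omega=-W\gamma$, with the dominance order. Since $s_{\al_r}s_{\al_r+\delta}\gamma=\gamma-\delta$, we have $\Omega+\delta=\Omega$.

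For $t:H\to\Z$ vanishing on some ideal, put
\[\nu_t(D)=\La-\sum_{\eta\in D}t(\eta)\al_{i(\eta)},\qquad M_t(\eta)=t(\eta)+\langle\nu_t(D),\al^\vee_{i(\eta)}\rangle,\]
where in the second formula $D$ is any ideal in which $\eta$ is maximal. The choice of $D$ is irrelevant, because incomparable elements have orthogonal colours. For the same reason, $t_b(\eta)=\varepsilon_{i(\eta)}(b_D)$ for any such $D$. Thus $\wt b_D=\nu_{t_b}(D)$ and $M_b=M_{t_b}$, and \eqref{vertex} holds along any maximal chain of ideals.

\subsection{Highest weight vertices}

We need the string cones of rank two \cite{Lit98,NZ}, in the following form.

\begin{itemize}
\item[(S1)] Let $(j_1,\dots,j_{h+1})$ be an alternating word in two nodes. Assume that they span a diagram of type $A_2$ and $h=2$, or of type $C_2$ with $\al_{j_1}$ short and $h=3$. Let $a_0\in B(\infty)$ be killed by $e_{j_1}$ and $e_{j_2}$, and put $a_k=f_{j_k}^{t_k}a_{k-1}$. Then $\varepsilon_{j_{k+1}}(a_k)=0$ for all $1\leq k\leq h$ if and only if $t_1\leq\dots\leq t_h$.
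\item[(S2)] In type $A_1^{(1)}$, the string parameters of the elements of $B(\infty)$ along an alternating word are the finitely supported sequences $(x_1,x_2,\dots)$ in $\N$ with $(p-1)x_{p+1}\leq p\,x_p$ for all $p\geq2$.
\item[(S3)] In type $A_2$, the string parameters along the two reduced words of the longest element are exchanged by $(a_1,a_2,a_3)\mapsto(\max(a_3,a_2-a_1),\,a_1+a_3,\,\min(a_1,a_2-a_3))$.
\end{itemize}

\begin{prop}\label{rpp}
The map $b\mapsto t_b$ is a bijection from $B^\hw$ onto the set of order-preserving maps $t:H\to\N$ such that $t$ vanishes on some ideal, $M_t\geq0$, and $M_t$ vanishes outside some ideal.
\end{prop}

\begin{proof}
Let $t:H\to\N$ vanish on an ideal $D^0$. For an ideal $D$, let $a_D\in B(\infty)$ be obtained from the source by applying the operators $f_{i(\eta)}^{t(\eta)}$, $\eta\in D$, in any increasing order. We first show that $t$ is order-preserving if and only if
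\begin{equation}\label{star}
\varepsilon_i(a_D)=0\quad\text{whenever $i$ is not a descent of $D$.}
\end{equation}

If $|I|=2$, condition \eqref{star} says that $(t(\eta_k),t(\eta_{k-1}),\dots)$ is a sequence of string parameters for every $k$. Two given consecutive values then occur at arbitrarily distant positions $p,p+1$, so the claim follows from (S2).

Let $|I|\geq3$. Suppose that $i,j$ are adjacent and that $j$ is a descent of $D$. The orbit of $\om(D)$ under $s_i,s_j$ is a nontrivial minuscule orbit of rank two. So it corresponds to a chain of ideals $G_0\subset\dots\subset G_h$ whose steps have colours $j_1,\dots,j_h$ as in (S1). Neither $i$ nor $j$ is a descent of $G_0$, and $j_{k+1}$ is not a descent of $G_k$.

Assume \eqref{star}, and let $\eta'$ cover $\eta$ in $H$. Their colours are adjacent, and $\eta$ is maximal in the ideal $\{\zeta\mid\zeta<\eta'\}$. So $\eta,\eta'$ are consecutive steps of such a chain, and (S1) gives $t(\eta)\leq t(\eta')$.

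Conversely, let $t$ be order-preserving. We prove \eqref{star} by induction on $|D\setminus D^0|$, the case $D\subseteq D^0$ being clear. Take a maximal element $\eta\notin D^0$ of $D$, of colour $j$, and a node $i$ which is not a descent of $D$. If $i$ and $j$ are not adjacent, then $i$ is not a descent of $D\setminus\{\eta\}$, and $\varepsilon_i(a_D)=\varepsilon_i(a_{D\setminus\{\eta\}})=0$. Otherwise $D=G_k$ and $i=j_{k+1}$ for some $k\geq1$. By induction $e_i$ and $e_j$ kill $a_{G_0}$, and (S1) applies. The claim is proved.

Now let $b\in B^\hw$ and $t=t_b$. Under the embedding $B\subset B(\infty)$, which commutes with the $e_i$, we have $b_D=a_D$. Condition \eqref{star} holds for ascents by the definition of $b_D$. Let $(w,i)$ be a $\beta$-pair. Choose a $\beta$-pair $(u,j)$ with $u\succeq w$ large, and put $x=w^{-1}u$. Then $e_jb_u=0$ because $e_\beta b=0$. Since $x\al_j=\al_i$, the element $s_ix=xs_j$ is longer than $x$, so
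\[e_i^{\max}b_w=e_i^{\max}e_x^{\max}b_u=e_x^{\max}e_j^{\max}b_u=b_w.\]
Thus \eqref{star} holds and $t_b$ is order-preserving. The other conditions and injectivity come from Proposition \ref{matrices}.

Finally, let $t$ be as in the statement, and let $D'=D\sqcup\{\eta\}$ be ideals with $i=i(\eta)$. If $a_D\in B$, then by \eqref{star} it is the top of an $i$-string of length $t(\eta)+M_t(\eta)$. So $a_{D'}\in B$, and by induction all the $a_D$ lie in $B$. For large $D$ we have $M_t(\eta)=0$, so $a_{D'}=S_{s_i}a_D$. Hence $b=S_wa_{D(w)}$ is independent of large $w$. Since $a_D=e_i^{\max}a_{D'}$, we get $b_D=a_D$ for all $D$, and $t_b=t$. Condition \eqref{star} at the neutral nodes shows that $b\in B^\hw$.
\end{proof}

\subsection{The decomposition}

\begin{defi}
A \emph{$\La$-path} is a sequence $\om_0\leq\om_1\leq\cdots$ in $\Omega$ such that
\begin{enumerate}
\item $\La^{(v)}=\La+\om_0+\dots+\om_{v-1}$ is dominant for all $v\geq0$;
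\item $(\La^{(v)},\om_v-\om_{v-1})=0$ for $v\gg0$.
\end{enumerate}
It is \emph{reduced} if $\om_{v-1}+\delta\not\leq\om_v$ for all $v\geq1$.
\end{defi}

Let $\cY$ be the Young lattice, viewed as an $A_\infty$-crystal in which the arrow $k$ adds a box of content $k$.

\begin{thm}\label{triple}\
\begin{enumerate}
\item For $b\in B^\hw$, put $D_v=\{\eta\in H\mid t_b(\eta)\leq v\}$. The map $b\mapsto(\om(D_v))_{v\geq0}$ is a bijection from $B^\hw$ onto the set of $\La$-paths.
\item The set $B$ has an $A_\infty$-crystal structure commuting with the operators $e_\beta,f_\beta$, and
\[B\simeq\bigoplus_{b\in\cS(\La)}\cY\otimes B_1(\wt b)\otimes\cdots\otimes B_g(\wt b),\]
where $\cS(\La)\subset B^\hw$ corresponds to the reduced $\La$-paths.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $t:H\to\N$ be order-preserving and vanish on an ideal. Put $D_v=\{t\leq v\}$, and $\om_v=\om(D_v)$ when $D_v\neq H$. Since $t(\eta)$ is the number of $v\geq0$ with $\eta\notin D_v$,
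\begin{equation}\label{nu}
\nu_t(D)=\La-\sum_{v\geq0}\bigl(\om(D)-\om(D\cap D_v)\bigr).
\end{equation}
Take $D=\{\zeta\mid\zeta\leq\eta\}$ and $i=i(\eta)$. Only the terms with $v<t(\eta)$ contribute. For these, the elements of $D_v\setminus D$ are incomparable with $\eta$, so $\om(D\cap D_v)$ and $\om_v$ have the same pairing with $\al_i^\vee$. As $\langle\om(D),\al_i^\vee\rangle=1$, we get
\begin{equation}\label{entry}
M_t(\eta)=\langle\La^{(t(\eta))},\al_{i(\eta)}^\vee\rangle.
\end{equation}

If $t$ is bounded, it is constant outside an ideal. Then \eqref{entry} and $K>0$ show that $M_t$ does not vanish outside any ideal. On the other side, a $\La$-path is not eventually constant, since each element of $\Omega$ pairs negatively with some simple coroot. So we may restrict to unbounded $t$ and to weakly increasing sequences in $\Omega$ which are not eventually constant. These are in bijection, and it remains to match the conditions of Proposition \ref{rpp} with those defining $\La$-paths.

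If all $\La^{(v)}$ are dominant, then $M_t\geq0$ by \eqref{entry}. Suppose instead that $\langle\La^{(v)},\al_i^\vee\rangle<0$, with $v$ minimal. Then $i$ is an ascent of $D_{v-1}$, so some $\eta$ of colour $i$ is minimal in $H\setminus D_{v-1}$. It stays minimal in $H\setminus D_u$ for $v\leq u<t(\eta)$. By \eqref{entry}, $M_t(\eta)\leq\langle\La^{(v)},\al_i^\vee\rangle<0$. Lastly, $\om_v-\om_{v-1}$ is the sum of the $\al_{i(\eta)}$ over $\eta\in D_v\setminus D_{v-1}$. So, for dominant $\La^{(v)}$, the equality $(\La^{(v)},\om_v-\om_{v-1})=0$ means that $M_t$ vanishes on $D_v\setminus D_{v-1}$.

(2) Given the $\La$-path of $b\in B^\hw$, let $d_v\geq0$ be maximal with $\om_{v-1}+d_v\delta\leq\om_v$. We have $(\La^{(v)},\om_v-\om_{v-1})\geq d_v(\La,\delta)$, so $d_v=0$ for $v\gg0$. Hence $\kappa_v=\sum_{u\geq v}d_u$ defines a partition $\kappa$, and $(\om_v+\kappa_{v+1}\delta)_{v\geq0}$ is a reduced $\La$-path. Let $b^\circ$ be the corresponding vertex. Conversely, subtracting any partition in this way from a reduced $\La$-path gives a $\La$-path. So $b\mapsto(b^\circ,\kappa)$ is a bijection $B^\hw\to\cS(\La)\times\cY$. By \eqref{nu} for large $D$, we have $\wt b=\wt b^\circ-|\kappa|\delta$. The components of $b$ and $b^\circ$ in Theorem \ref{multi} are therefore isomorphic in a unique way, up to this shift of weights. We let the $A_\infty$-operators act on $\kappa$.
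\end{proof}

\begin{cor}\label{alltypes}
Let $X$ be any classical affine type, of rank $n$, and let $\ell\geq2$. Let $\mathfrak g$ be the member of rank $n+\ell+1$ of the same family. For every dominant weight $\La$ of $\mathfrak g$ of positive level, the matrices $M_b$, $b\in B(\La)$, attached to $J=I\setminus\{0,\ell+1\}$ form an $(X\times A_\infty\times A^{(1)}_{\ell-1})$-crystal. Its components are products of highest weight crystals.
\end{cor}

\begin{proof}
Example \ref{classical} gives a structure of type $X\times A_\ell^{(1)}$. Apply Theorem \ref{triple} with $r=1$ to the second factor of each component.
\end{proof}

\subsection{The signature rule}

Assume now that $\mathfrak g$ is simply-laced with $|I|\geq3$, and fix $\beta\in\Pi$. The elements $x\in H$ with $(x,\beta)=-1$ form a chain. Indeed, two incomparable ones $x,x'$ could be added to the same ideal, so they would be orthogonal. Then $x+x'+\beta$ would be a real root whose coroot pairs to $2$ with $\gamma$. Write this chain as $\cdots<x_k<x_{k+1}<\cdots$ and put $y_k=x_k+\beta\in H$. For $M=M_t$, set
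\[\sigma_k=\sum_{u\leq k}\bigl(M(y_u)-M(x_{u-1})\bigr).\]

\begin{prop}\label{signature}
For any $t:H\to\Z$ vanishing on an ideal, the sum $\sigma_k$ has finitely many nonzero terms and equals $t(x_k)-t(y_k)$. For $M=M_b$, the operators of Theorem \ref{multi} act as follows.
\begin{enumerate}
\item The operator $e_\beta$ moves one unit from $y_k$ to $x_k$, where $k$ is the smallest index at which $\sigma$ is maximal. It gives $0$ if there is no smallest such index.
\item The operator $f_\beta$ moves one unit from $x_k$ to $y_k$, where $k$ is the largest index at which $\sigma$ is maximal. It gives $0$ if there is no largest such index.
\end{enumerate}
This is the usual signature rule for the concatenation, by increasing $k$, of the words $-^{M(y_k)}\,+^{M(x_k)}$.
\end{prop}

\begin{proof}
Let $(w,p)$ be a $\beta$-pair and $p'$ an ascent of $w$. If $p,p'$ are not adjacent, then $(ws_{p'},p)$ is a $\beta$-pair, and the added root is orthogonal to $\beta$. We call this a single step. Otherwise $(ws_{p'}s_p,p')$ is a $\beta$-pair, obtained by adding some $x_k$ of colour $p'$ and then $y_k$ of colour $p$. We call this a double step. Descents allow the reverse moves. We thus get a doubly infinite sequence of $\beta$-pairs in which each element of $H$ is added once.

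For a pair $(D,p)$ of this sequence, put $h(D)=\langle\nu_t(D),\al_p^\vee\rangle$. Single steps do not change $h$. For the $k$-th double step $D\subset D'$, the definition of $M_t$ gives
\[h(D)=M(y_k)-t(x_k)+t(y_k),\qquad h(D')=M(x_k)-t(x_k)+t(y_k).\]
Comparing consecutive double steps proves the first assertion. For $M=M_b$, the sequence $\sigma_k$ is eventually equal to a constant $\sigma_\infty$, and we also get $\langle\wt b,\beta^\vee\rangle=-\sigma_\infty$.

In the $k$-th double step, put $m=\varepsilon_p(b_D)$. The string parameters of $b_{D'}$ along $(p,p',p)$ are $(t(y_k),t(x_k),m)$. By (S3), $\varepsilon_{p'}(b_{D'})=\max(m,\sigma_k)$. Single steps preserve $\varepsilon_p(b_D)$, so $\varepsilon_\beta(b)=\max_k\sigma_k$. As $\sigma_k=0$ for $k\ll0$, this is positive exactly when there is a smallest maximising index $k_0$.

Assume this, and put $b'=e_\beta b$. For large pairs $(D,p)$ we have $b'_D=e_pb_D$. If $e_{p'}b_{D'}\neq0$, applying (S3) twice shows that its parameters along $(p,p',p)$ are
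\[(t(y_k)+1,\ t(x_k)-1,\ m-1)\ \text{ if }\sigma_k\leq m,\qquad (t(y_k),\ t(x_k)-1,\ m)\ \text{ if }\sigma_k>m.\]
Going down the sequence, the equality $b'_D=e_pb_D$ therefore persists until the double step $k_0$, and $b'_D=b_D$ below it. So $w\wt(b'_w)-w\wt(b_w)$ equals $\beta$ above this step and $0$ below it. The two roots of a double step are linearly independent, so \eqref{vertex} gives (1).

After the move in (1), $k_0$ is the largest maximising index. Since $\varphi_\beta(b)=\max_k\sigma_k-\sigma_\infty$, assertion (2) follows.
\end{proof}

\begin{exa}
Take $\mathfrak g=D^{(1)}_{n+1}$ and $r=1$. Then $H$ consists of the roots $\epsilon_1\pm\epsilon_j+k\delta$, and we obtain a $(D_n^{(1)}\times A_\infty)$-crystal on integer matrices with $2n$ columns. Type $E_7^{(1)}$ gives an $(E_6^{(1)}\times A_\infty)$-crystal on matrices with $27$ columns.
\end{exa}

\section{Affine type $A$ and integer matrices}

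Let $n,\ell\geq2$, $\mathfrak g=A^{(1)}_{n+\ell-1}$ and $r=n$. The elements of $H$ are
\[\eta_{i,j}=\epsilon_{n+1-i}-\epsilon_{n+j}\quad(1\leq i\leq n,\ 1\leq j\leq\ell),\qquad \eta_{i+n,j}=\eta_{i,j+\ell}=\eta_{i,j}+\delta.\]
The heap $H$ is the cylinder $\Z^2/\Z(n,-\ell)$ with the product order, and the cell $(i,j)$ has colour $n+j-i$ modulo $n+\ell$, see \cite{Pos,Gre}. The set $\Pi$ consists of the roots $\beta_i=\eta_{i+1,j}-\eta_{i,j}$ and $\dot\beta_j=\eta_{i,j+1}-\eta_{i,j}$. So Proposition \ref{signature} is the signature rule on two consecutive rows, or on two consecutive columns.

The \emph{height} of $(i,j)$ is $\ell i+nj$. A \emph{loop} is a closed path of $n+\ell$ cells on the cylinder with steps $(1,0)$ and $(0,-1)$. It contains each colour once. Put $M^0_{i,j}=\langle\La,\al^\vee_{n+j-i}\rangle$.

\begin{defi}
Let $\cN(\La)$ be the set of matrices $M:H\to\N$ such that
\begin{enumerate}
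\item $M=M^0$ on cells of small enough height, and $M=0$ on cells of large enough height;
\item the sum of the entries of $M$ along any loop is at most $K$.
\end{enumerate}
\end{defi}

Inequalities of this kind are the difference conditions in Primc's semi-infinite monomial bases \cite{Pri}. What we add is the crystal structure.

\begin{thm}\label{typeA}
The map $b\mapsto M_b$ is a bijection $B(\La)\to\cN(\La)$. Hence the signature rules on rows and on columns preserve $\cN(\La)$, which is an $(A^{(1)}_{n-1}\times A_\infty\times A^{(1)}_{\ell-1})$-crystal with decomposition
\[\cN(\La)\simeq\bigoplus_{b\in\cS(\La)}B_1(\wt b)\otimes\cY\otimes B_2(\wt b).\]
\end{thm}

\begin{proof}
Let $\cN'$ be the set of matrices satisfying (1). The rules of Proposition \ref{signature} define mutually inverse partial maps $e_\beta,f_\beta$ on $\cN'$, and the image of $B$ is a union of connected components of $\cN'$.

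Each $M\in\cN'$ equals $M_t$ for a unique $t:H\to\Z$ vanishing on an ideal, since the defining relations are unitriangular. If all $e_\beta$ kill $M$, then all the $\sigma_k$ are nonpositive. By Proposition \ref{signature}, $t$ is order-preserving, hence nonnegative. By Proposition \ref{rpp}, $M$ is in the image of $B$. The image is therefore the union of the components containing a source, and we must show that this union is $\cN(\La)$.

Write $\sigma^i_j=\sum_{u\leq j}(M_{i+1,u}-M_{i,u-1})$. A loop is determined by the columns $p_0\geq p_1\geq\dots\geq p_n=p_0-\ell$, where it passes from row $i$ to row $i+1$ in column $p_i$. Its sum is
\begin{equation}\label{loop}
K+\sum_{i=1}^n\sigma^i_{p_i}.
\end{equation}
Indeed, this holds for loops of very small height, and increasing $p_i$ by one adds $M_{i+1,p_i+1}-M_{i,p_i}$ to both quantities. In particular, sources satisfy (2).

Next, the operators preserve the maximal loop sum. Suppose that $e_{\beta_i}$ moves a unit in column $k$. Fix the $p_{i'}$ with $i'\not\equiv i \bmod n$, and let $p_i$ range over $[p_{i+1},p_{i-1}]$. If $k$ is outside this interval, none of these loops meets the two modified cells. Otherwise $k$ maximises $\sigma^i$ both before and after the move. By \eqref{loop}, the maximum over these loops is attained in both cases at $p_i=k$. That loop contains both modified cells, so its sum is unchanged. Columns are treated symmetrically. Thus $\cN(\La)$ is a union of components and contains the image of $B$.

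It remains to raise any $M\in\cN(\La)$ to a source. For $z\in\Z$, let $\Delta_z$ be the sum of $M^0-M$ over the cells of height at most $z$. The cells with height in $(z-n-\ell,z]$ form a loop, along which $M^0$ has sum $K$. So $\Delta_z\geq0$ for all $z$, and $\Delta_z=0$ for $z\ll0$. Choose $z_0$ such that $M$ vanishes above height $z_0$. A raising operator moves a unit to a lower cell. It keeps this vanishing property and strictly decreases the nonnegative integer $\sum_{z\leq z_0}\Delta_z$. Hence raising terminates. The decomposition is Theorem \ref{triple}.
\end{proof}

\begin{exa}
For $\La=\La_n$, the matrix $M^0$ is the identity matrix wound around the cylinder. The elements of $\cS(\La)$ are its truncations to the cells $(i,i)$ with $i\leq s$, for $s\in\Z$. The corresponding highest weights are the fundamental weights of index $s\bmod n$ and $s\bmod\ell$.
\end{exa}

\section{Affine type $C$ duality}

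For $m\geq1$, realise type $C_m^{(1)}$ by $\al_0=\delta-2\epsilon_1$, $\al_i=\epsilon_i-\epsilon_{i+1}$ and $\al_m=2\epsilon_m$, with $C_1^{(1)}=A_1^{(1)}$. A weight $k\La_0+\sum_j\la_j\epsilon_j-d\delta$ has \emph{classical part} $\la$ and \emph{degree} $d$. It is dominant when $\la$ belongs to the set $\cP(m,k)$ of partitions with at most $m$ parts, each at most $k$. Put $B_{m,k}(\la)=B(k\La_0+\la)$, which is a single vertex if $m=0$. Let $\chi^{m,k}_\la(x;q)$ be its character, with $q$ recording the degree.

\subsection{Infinite columns}

A \emph{column} is a subset $c\subset\Z$ containing all $r\ll0$ and no $r\gg0$. Define weights of type $C^{(1)}_n$ by
\[u_r=\epsilon_r-\tfrac12\delta,\quad u_{2n+1-r}=-\epsilon_r-\tfrac12\delta\quad(1\leq r\leq n),\qquad u_{r+2n}=u_r-\delta.\]
Then $u_{1-r}=-u_r$, and $u_r-u_{r+1}=\al_i$ if $r\equiv\pm i \bmod 2n$. Set
\[\wt c=\La_0+\sum_{r>0,\ r\in c}u_r-\sum_{r\leq0,\ r\notin c}u_r,\qquad s(c)=\#\{r>0\mid r\in c\}-\#\{r\leq0\mid r\notin c\}.\]

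For $0\leq i\leq n$, read the entries $r$ of $c$ in increasing order. Write $+$ if $r\equiv\pm i$ and $-$ if $r-1\equiv\pm i$ modulo $2n$, and delete the factors $+-$ recursively. The operator $f_i$ adds $1$ to the entry of the leftmost remaining $+$, and $e_i$ subtracts $1$ from the entry of the rightmost remaining $-$. They give $0$ if there is no such sign. Let $\cF_n$ be the resulting crystal. Up to conventions, it is the crystal of the Fock space of Kang, Misra and Miwa \cite{KMM,KS}.

For a multiple $r_0\ll0$ of $2n$, let $\pi(c)$ be the concatenation of the straight paths $\La_0$ and $u_r$, for $r\in c$ with $r>r_0$, in increasing order. Littelmann's root operators act on $\pi(c)$ by the rule above, with $\La_0$ supplying the sign of $r_0$. This remains true along any given finite sequence of operators if $r_0$ is small enough. A dominant path generates the highest weight crystal of its endpoint \cite{Lit95,Kas96}. Moreover, raising in $\cF_n$ terminates, as there are finitely many columns of bounded degree. So $\cF_n$ is a disjoint union of highest weight crystals, and the same holds for
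\[\cF_{n,\ell}=\cF_n^{\otimes\ell}=\{c_\ell\otimes\cdots\otimes c_1\}.\]
Here the operators are computed by concatenating the signatures of $c_\ell,\dots,c_1$. As a set, $\cF_{n,\ell}$ consists of all the infinite binary matrices with $\ell$ columns considered in \cite[Section 3]{GL}.

\subsection{Branching and columns}

Fix $n,\ell\geq1$, $\la\in\cP(\ell,n)$ and $\mu\in\cP(\ell-1,n)$. We apply Section 3 to $B=B_{\ell,n}(\la)$ and $\gamma=\epsilon_1$. Then $\Pi=\{\delta-2\epsilon_2,\al_2,\dots,\al_\ell\}$ has type $C_{\ell-1}^{(1)}$, and is empty if $\ell=1$.

\begin{defi}
A \emph{$(\la,\mu)$-pattern} is a sequence $(\la^m)_{m\in\Z}$ in $\cP(\ell,n)$ such that
\begin{enumerate}
\item $\la^{2p}/\la^{2p-1}$ and $\la^{2p}/\la^{2p+1}$ are horizontal strips for all $p$;
\item $\la^m=\la$ for $m\ll0$;
\item $\la^{2p}=(n,\mu)$ and $\la^{2p+1}=(\mu,0)$ for $p\gg0$.
\end{enumerate}
Let $N_m$ be the size of the strip between $\la^m$ and $\la^{m+1}$. Put $N'_m=N_m$ for $m\leq0$ and $N'_m=N_m-n$ for $m\geq1$. The \emph{type} of the pattern is
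\[(s,d)=\Bigl(\sum_mN'_m,\ -\sum_m\lfloor m/2\rfloor N'_m\Bigr).\]
\end{defi}

\begin{prop}\label{branch}
The $(\la,\mu)$-patterns of type $(s,d)$ are in explicit bijection with each of the following sets:
\begin{enumerate}
\item the vertices of $B_{\ell,n}(\la)^\hw$ with classical weight $(s,\mu)$ and degree $d$;
\item the columns $c\in\cF_n$ with classical weight $\la^\tr-\mu^\tr$, degree $d+\frac12(|\la|-|\mu|)$ and $s(c)=s$, such that $\varepsilon_i(c)\leq\langle(\ell-1)\La_0+\mu^\tr,\al_i^\vee\rangle$ for $0\leq i\leq n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The orbit $\Omega$ is a chain. It is the concatenation of the blocks
\[-\epsilon_1+p\delta<\dots<-\epsilon_\ell+p\delta\quad(\text{block }2p),\qquad \epsilon_\ell+p\delta<\dots<\epsilon_1+p\delta\quad(\text{block }2p+1).\]
Given a weakly increasing sequence $(\om_v)$ in $\Omega$ which is not eventually constant, let $\la^m$ be the sum of $\la$ and the classical parts of the $\om_v$ in the blocks before $m$. An even block removes boxes from rows $1,\dots,\ell$ in this order, and an odd block adds boxes to rows $\ell,\dots,1$. So all $\La^{(v)}$ are dominant if and only if the $\la^m$ lie in $\cP(\ell,n)$ and differ by horizontal strips as in the definition. By \eqref{entry}, the entries of $M_t$ are the numbers
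\[\la_j^{2p+1}-\la_{j+1}^{2p}\qquad\text{and}\qquad\la_{j-1}^{2p+1}-\la_j^{2p+2}\qquad(1\leq j\leq\ell,\ p\in\Z),\]
where $\la^m_0=n$ and $\la^m_{\ell+1}=0$. They vanish for $p\gg0$ if and only if condition (3) holds for some $\mu$. By Theorem \ref{triple}, $B^\hw$ is in bijection with the patterns, for all $\mu$ together.

To compute the weight, let $w=(s_{2\epsilon_1}s_0)^p$ with $p\gg0$. This element fixes $\epsilon_2,\dots,\epsilon_\ell$, and
\[w\epsilon_1=\epsilon_1+p\delta,\qquad w\La_0=\La_0-2p\epsilon_1-p^2\delta.\]
So $w\in\cW$, and $-w^{-1}\epsilon_1$ is the first element of block $2p$. By \eqref{nu},
\[\wt b_w=n\La_0+(n,\mu)+\sum_{m<2p}\lfloor m/2\rfloor N_m\,\delta+\sum_{m<2p}N_m\,w^{-1}\epsilon_1.\]
Apply $w$, and use $\sum_{m=1}^{2p-1}\lfloor m/2\rfloor=p(p-1)$. This gives $\wt b=n\La_0+(s,\mu)-d\delta$.

(2) Cut $\Z$ into the segments $Z_m=\{1-mn,\dots,n-mn\}$. As $r$ increases in $Z_m$, the weight $u_r$ runs through $(-1)^m(\epsilon_i-\frac12\delta)+\lfloor m/2\rfloor\delta$. The index $i$ goes from $1$ to $n$ if $m$ is even, and from $n$ to $1$ if $m$ is odd.

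The inequalities on the $\varepsilon_i(c)$ say that the path $(\ell-1)\La_0+\mu^\tr+\pi(c)$ is dominant. After its first segment, this path has level $\ell$. Let $\nu^m$ be the classical part of its position after reading $c\cap Z_m$. For $p\gg0$ we have $\nu^{2p+1}=\mu^\tr$ and $\nu^{2p}=\mu^\tr+(1^n)=(n,\mu)^\tr$. An even segment adds at most one box to each row, from top to bottom. An odd segment removes at most one box from each row, from bottom to top. So the path is dominant if and only if all $\nu^m$ lie in $\cP(n,\ell)$. The classical weight of $c$ is $\la^\tr-\mu^\tr$ if and only if $\nu^m=\la^\tr$ for $m\ll0$. Transposition turns vertical strips into horizontal strips, so $c\mapsto((\nu^m)^\tr)_m$ is a bijection onto the $(\la,\mu)$-patterns.

We have $|c\cap Z_m|=N_m$, and $Z_m\subset\Z_{\leq0}$ exactly when $m\geq1$. Hence $s(c)=s$. By the formula for $u_r$, the coefficient of $\delta$ in $\wt c$ is $\sum_m\lfloor m/2\rfloor N'_m-\frac12(|\la|-|\mu|)$, as required.
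\end{proof}

The transposition in (2) is the affine form of the bijection between King tableaux and oscillating tableaux, or highest weight vertices, in \cite{Lee,GGL}. It is assertion (1) that ties the patterns to the affine crystal.

\subsection{The duality}

We define a map $\Psi$ from $B_{\ell,n}(\la)$ to $\cF_{n,\ell}$ by induction on $\ell$, starting from the empty product for $\ell=0$. Let $a\in B_{\ell,n}(\la)$. By Theorem \ref{multi}, its $C^{(1)}_{\ell-1}$-component is isomorphic to some $B_{\ell-1,n}(\mu)$. Let $\bar a\in B_{\ell-1,n}(\mu)$ be the image of $a$, and let $c_1$ be the column attached by Proposition \ref{branch} to the source of this component. Set
\[\Psi(a)=\Psi(\bar a)\otimes c_1.\]

\begin{prop}\label{psi}
The map $\Psi$ is a bijection from $B_{\ell,n}(\la)$ onto the set of highest weight vertices of $\cF_{n,\ell}$ with classical weight $\la^\tr$. If $\Psi(a)=c_\ell\otimes\cdots\otimes c_1$, then $a$ has classical weight $(s(c_1),\dots,s(c_\ell))$, and $\deg\Psi(a)=\deg a+\frac12|\la|$.
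\end{prop}

\begin{proof}
A vertex $b\otimes c_1$ is of highest weight if and only if $b$ is, and $\varepsilon_i(c_1)\leq\langle\wt b,\al_i^\vee\rangle$ for all $i$. The classical weight of $b$ is then $\mu^\tr$ for some $\mu\in\cP(\ell-1,n)$. By induction, such $b$ correspond to the elements $\bar a\in B_{\ell-1,n}(\mu)$. By Proposition \ref{branch}, the possible $c_1$ correspond to the components of $B_{\ell,n}(\la)$ isomorphic to $B_{\ell-1,n}(\mu)$. This proves bijectivity. If the pattern of $c_1$ has type $(s,d)$, then the classical weight of $a$ is $s$ followed by that of $\bar a$, and $\deg a=d+\deg\bar a$. The two formulas follow by induction.
\end{proof}

Let $b\in\cF_{n,\ell}$. Its connected component is isomorphic to $B_{n,\ell}(\la^\tr)$ for a unique $\la\in\cP(\ell,n)$, up to a shift of degrees. Let $P(b)\in B_{n,\ell}(\la^\tr)$ be the image of $b$, and let $Q(b)\in B_{\ell,n}(\la)$ be the preimage under $\Psi$ of the source of the component. The same definitions apply to $\cF_{\ell,n}$, whose signature operators of type $C_\ell^{(1)}$ we denote by $\dot e_j,\dot f_j$.

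\begin{thm}\label{typeC}
Let $n,\ell\geq1$.
\begin{enumerate}
\item There is a unique bijection $\cF_{n,\ell}\to\cF_{\ell,n}$, $b\mapsto b^\star$, with $P(b^\star)=Q(b)$ and $Q(b^\star)=P(b)$. It preserves the degree and satisfies $b^{\star\star}=b$. If $b=c_\ell\otimes\cdots\otimes c_1$, then $b^\star$ has classical weight $(s(c_1),\dots,s(c_\ell))$.
\item The conjugates of $\dot e_j,\dot f_j$ $(0\leq j\leq\ell)$ by $\star$ commute with $e_i,f_i$ $(0\leq i\leq n)$. The map $b\mapsto(P(b),Q(b))$ is an isomorphism of $(C_n^{(1)}\times C_\ell^{(1)})$-crystals
\[\cF_{n,\ell}\simeq\bigoplus_{\la\in\cP(\ell,n)}B_{n,\ell}(\la^\tr)\otimes B_{\ell,n}(\la),\]
with $\deg b=\deg P(b)+\deg Q(b)+\frac12|\la|$.
\item The identity \eqref{cauchy} holds.
\end{enumerate}
\end{thm}

\begin{proof}
A vertex is determined by the source of its component and by its position there. By Proposition \ref{psi}, $(P,Q)$ is therefore a bijection onto the right-hand side in (2), and the degree formula holds. The same is true with $n$ and $\ell$ exchanged. The two right-hand sides differ only by the order of the factors, which gives (1). The operators $e_i,f_i$ act on $P(b)$ and fix $Q(b)$. The conjugates of $\dot e_j,\dot f_j$ act on $P(b^\star)=Q(b)$ and fix $Q(b^\star)=P(b)$. This proves (2).

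For (3), weight a column $c$ by $x^{\wt c}y^{s(c)}q^{\deg c}$, where $x$ records the classical weight. The positive entries and the missing nonpositive entries of $c$ can be chosen freely. As $u_{1-r}=-u_r$, the generating function of $\cF_n$ is
\[\prod_{k\geq1}\prod_{i=1}^n\prod_{a,b=\pm1}\bigl(1+q^{k-\frac12}x_i^ay^b\bigr).\]
Take the product over $y=y_1,\dots,y_\ell$ and apply (1) and (2).
\end{proof}

\begin{exa}
Take $n=1$, $\ell=2$, $\la=(1,1)$ and $a=f_1f_2b_\La\in B_{2,1}(\la)$. This vertex lies in $B^\hw$, and its $\La$-path begins with $-\epsilon_2$, $-\epsilon_1+\delta$, $\epsilon_1+\delta$. Its pattern has $\mu=\emptyset$ and is
\[\dots,\ \la^0=(1,1),\ \la^1=(1),\ \la^2=(1),\ \la^3=\emptyset,\ \la^4=(1),\ \la^5=\emptyset,\ \dots\]
Here $Z_m=\{1-m\}$, so $c_1=\Z_{\leq-1}\cup\{1\}$ and $\Psi(a)=\Z_{\leq0}\otimes c_1$. This is a highest weight vertex with classical weight $(2)=\la^\tr$ and degree $1=\frac12|\la|$.
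\end{exa}

\begin{rem}\
\begin{enumerate}
\item Hasegawa's identity alone implies that some weight-preserving bijection as in Theorem \ref{typeC}(2) exists. The one above involves no choice and does not use the identity. It is computed by finitely many crystal operators, since the bound $v_\mu$ of Lemma \ref{far} is explicit.
\item Theorem \ref{multi} can be applied to either factor in Theorem \ref{typeC}. For instance, it gives a $(C_n^{(1)}\times A^{(1)}_{\ell-1})$-crystal structure on all of $\cF_{n,\ell}$.
\item Two questions remain open. The first is to construct the $A_\infty$-structure of Theorem \ref{triple} when $\gamma$ is not minuscule. The second is to extend Theorem \ref{typeC} to the orthogonal and twisted dual pairs of \cite{Has,HHLQ}. Theorem \ref{triple} provides the branching from $D_\ell^{(1)}$ to $D_{\ell-1}^{(1)}$, but we do not have the corresponding analogue of Proposition \ref{branch}(2).
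\end{enumerate}
\end{rem}

\end{document}
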